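\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}\def\TT{{\mathbb T}}
\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\cA{{\mathcal A}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\def\RT{{\mathcal{RT}}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{step}[lemm]{Step}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title[The boundary of robust transitivity]{A boundary of robust transitivity without zero exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe an open piece of the boundary of the set of robustly transitive diffeomorphisms. It is a hypersurface of partially hyperbolic maps with one-dimensional center, all of whose measures of maximal entropy are hyperbolic. This answers negatively a question from Potrie's 2018 ICM address. In the $C^2$ topology the hypersurface separates structurally stable maps from robustly mixing ones, and every ergodic measure of every map on it is hyperbolic. Such hypersurfaces pass arbitrarily $C^\infty$ close to the product of any transitive Anosov diffeomorphism with the identity of the circle, and to the time-one map of its suspension.
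\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a closed manifold $M$ is \emph{transitive} if it has a dense forward orbit, and \emph{robustly transitive} if all diffeomorphisms in some $C^1$ neighborhood of it are transitive. The robustly transitive maps form an open set $\RT\subset\Diff^1(M)$. This set contains the transitive Anosov diffeomorphisms and also many nonhyperbolic ones~\cite{M,BD}, and all its elements have a dominated splitting~\cite{BDP}. It is natural to ask what happens to the dynamics when one reaches the boundary of $\RT$.

The simplest setting for this problem is that of partially hyperbolic maps, with a splitting $E^{ss}\oplus E^c\oplus E^{uu}$ and $\dim E^c=1$. An ergodic measure $\mu$ then has a single central Lyapunov exponent $\chi_c(\mu)$, and it is \emph{hyperbolic} if $\chi_c(\mu)\ne0$. In this setting, robust transitivity is open and dense among the robustly chain transitive maps~\cite{AC}; see~\cite{CP} for recent work on the alternative between transitivity and trapping regions. Such results do not describe the boundary itself.

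The classical boundary points are the product of a transitive Anosov diffeomorphism with the identity of the circle, and the time-one map of its suspension. Neither is transitive, and Bonatti and D\'iaz~\cite{BD} approximated both by robustly transitive maps. For these two maps every central exponent is zero. Potrie asked whether a trace of this neutral behavior is always present.

\medskip\noindent
\textbf{Question} (\cite[Question 16]{P}). \emph{Let $f$ be in the boundary of the robustly transitive diffeomorphisms. Must the measure of maximal entropy of $f$ have a vanishing central exponent?}
\medskip

He proposed to study it for one-dimensional center, and noted that the answer might depend on the class of maps.

Let us recall some related work. For accessible circle extensions in dimension three, and for open sets of maps near time-one maps of Anosov flows, there are dichotomies between hyperbolic and nonhyperbolic measures of maximal entropy~\cite{RRTU,BFT}. For smooth absolutely partially hyperbolic maps of $\TT^3$ homotopic to a hyperbolic automorphism, the measure of maximal entropy is unique and hyperbolic~\cite{U}. These theorems do not locate the boundary of $\RT$. Gan and Shi~\cite{GS} constructed an accessible skew-product of $\TT^3$ that is chain transitive but not transitive. On the semi-local side, the unfolding of a heterodimensional cycle can create nonhyperbolic transitive sets~\cite{DR}, and there are homoclinic classes with a cycle that carry only hyperbolic ergodic measures~\cite{DHRS,LOR}. Heteroclinic connections also account for parts of the boundary of uniform hyperbolicity of $\mathrm{SL}(2,\RR)$ cocycles~\cite{ABY}.

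Here we show that the answer to the question is negative on a whole open piece of the boundary, both among skew-products and among perturbations of time-one maps. Arbitrarily $C^\infty$ close to either of the two classical examples we find a $C^1$ open set that is divided by a hypersurface $\cW$. Every map on one side is topologically mixing, and no map on the other side is transitive. On $\cW$ the central exponents of the ergodic measures of maximal entropy are bounded away from zero (Theorem~\ref{t.one}).

In a $C^2$ open subset more is true (Theorem~\ref{t.two}). The maps on the nontransitive side are structurally stable, and the maps on $\cW$ have \emph{no nonhyperbolic ergodic measure at all}. So the answer remains negative if maximal entropy is dropped from the question. Moreover, a single bifurcation leads from an attractor-repeller pair to robust mixing on the whole manifold. We know of no earlier piece of the boundary of $\RT$ with these properties.

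The mechanism is the following. The attractor and the repeller touch along one orbit, which goes from a saddle $P$ with contracting center to a saddle $Q$ with expanding center. For a skew-product with convex fiber maps, a zero exponent can occur only where the attractor and the repeller touch, and a heteroclinic orbit carries no invariant measure. This use of convexity is known, see~\cite{K,DGR}. The main point is to show that, for every perturbation, this one connection decides on which side the map lies. The proof of mixing uses a blender in the spirit of~\cite{BD}. We do not treat nontrivial circle bundles or Anosov flows that are not suspensions.

In Section~\ref{s.2} we define the examples. In Section~\ref{s.3} we write their perturbations as skew-products and introduce the function that defines $\cW$. Section~\ref{s.4} deals with the nontransitive side and with the exponents. The two theorems are stated and proved in Section~\ref{s.5}, except for the mixing property, which is left to Section~\ref{s.6}.

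\section{A family of skew-products}\label{s.2}

Let $B$ be a transitive $C^\infty$ Anosov diffeomorphism of a closed connected manifold $N$, endowed with an adapted metric. Recall that $B$ is topologically mixing, that all its stable and unstable leaves are dense, and that it has a unique measure of maximal entropy $\nu$, which has no atoms. For these and other standard facts on hyperbolic sets we refer to~\cite{KH}.

Let $T$ be either the identity of $N$ or $B$, and put
\[
 M\eqdef (N\times\RR)\big/\big((x,y+12)\sim(Tx,y)\big),\qquad F_0(x,y)\eqdef(Bx,y).
\]
If $T$ is the identity, then $F_0=B\times\mathrm{id}$ on $N\times S^1$. If $T=B$, then $F_0$ is the time-one map of the suspension of $B$, up to the choice of the unit of length. We call $y$ the \emph{height}. We regard $N\times[-4,4]$ as a subset of $M$ and use a metric on $M$ that is the product metric there.

Choose periodic points $\theta_P,\theta_Q,\theta_0$ of $B$ with distinct orbits, and a point $z\in W^u(\theta_P)\cap W^s(\theta_Q)$. Let $\Gamma$ be the union of the orbits of $\theta_P$, $z$, and $\theta_Q$. It is a countable, compact, locally maximal hyperbolic set. Take $C^\infty$ functions $\psi,\alpha\colon N\to\RR$ with the following properties.
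\begin{itemize}
\item[\textbf{(X0)}] $0\le\psi\le1$, $\ \psi^{-1}(0)=\Gamma$, and $\lvert\alpha\rvert\le3/2$.
\item[\textbf{(X1)}] $\alpha=-3/2$ on the orbit of $\theta_P$, and $\alpha=3/2$ on the orbit of $\theta_Q$.
\item[\textbf{(X2)}] $\alpha=0$ and $\psi=1$ on the orbit of $\theta_0$.
\end{itemize}
Let $\beta\colon\RR\to[0,1]$ be smooth and even, equal to $1$ on $[-4,4]$ and to $0$ outside $[-5,5]$. The formula
\[
 X(x,y)\eqdef\beta(y)\big(y^2+\alpha(x)\,y-\psi(x)\big)+1-\beta(y),\qquad\lvert y\rvert\le6,
\]
defines a smooth function on $M$, which is positive for $3\le\lvert y\rvert\le6$. Let $F=F_\varepsilon$ be the time-$\varepsilon$ map of the vector field $X\partial_y$, followed by $F_0$. On $N\times\RR$ it has the form
\[
 F(x,y)=(Bx,f_x(y)).
\]

As $\varepsilon\to0$ we have $F_\varepsilon\to F_0$ in the $C^\infty$ topology. Hence, for small $\varepsilon>0$, the map $F$ is partially hyperbolic and $2$-normally hyperbolic with respect to the vertical foliation. Moreover,
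\begin{gather}
 f_x(0)=0\ \text{ for }x\in\Gamma,\qquad f_x(0)<0\ \text{ for }x\notin\Gamma,\label{e.zero}\\
 f_x(y)>y\ \text{ for }3\le\lvert y\rvert\le6,\qquad f_x''(y)=2\varepsilon+O(\varepsilon^2)\ \text{ for }\lvert y\rvert\le3.\label{e.drift}
\end{gather}
We will use the four saddles
\[
 P\eqdef(\theta_P,0),\quad P_0\eqdef(\theta_0,-1),\qquad Q\eqdef(\theta_Q,0),\quad Q_0\eqdef(\theta_0,1).
\]
The center is contracting at $P$ and $P_0$, and expanding at $Q$ and $Q_0$. Their continuations will be denoted by the same letters. By~\eqref{e.zero}, the point $(z,0)$ belongs to $W^u(P)\cap W^s(Q)$.

Throughout, $\varepsilon$ is first fixed small enough, and the neighborhoods of $F$ are chosen afterwards.

\begin{rema}[Time reversal]\label{r.reverse}
In the coordinates $(x,-y)$, the inverse $F^{-1}$ is again a map of the above type. Its data are $B^{-1}$, $T^{-1}$, $\psi\circ B^{-1}$, and $-\alpha\circ B^{-1}$. The roles of $P$ and $Q$ are exchanged, and so are those of $P_0$ and $Q_0$.
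\end{rema}

\section{Properties of the perturbations}\label{s.3}

\subsection{Reduction to a skew-product}

We use the persistence theorem of Hirsch, Pugh, and Shub~\cite[Sections 6 and 7]{HPS}, with $k=1$ or $2$. Since $F$ is $k$-normally hyperbolic with respect to a smooth foliation, every $g$ that is $C^k$ close to $F$ has an invariant center foliation. There is a homeomorphism $h$, close to the identity, that maps vertical leaves to center leaves of $g$ and for which $h^{-1}gh(w)$ is close to $F(w)$ within the vertical leaf of $F(w)$. As $g\to F$, the center leaves converge to the vertical ones in the $C^k$ topology, uniformly on segments of bounded length.

In $N\times\RR$ the center leaves are graphs over the height, so we can take $h$ to preserve the height. Then
\[
 G\eqdef h^{-1}\circ g\circ h,\qquad G(x,y)=(Bx,g_x(y)),
\]
where $g_x\to f_x$ in the $C^k$ topology, uniformly in $x$, as $g\to F$ in $C^k$. We write $x_j=B^jx$ and $g^n_x=g_{x_{n-1}}\circ\dots\circ g_{x_0}$. We identify invariant measures of $g$ and $G$ by means of $h$. Then
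\[
 \chi_c(\mu)=\int\log g_x'(y)\,d\mu(x,y).
\]
The fiber maps need not depend smoothly on $x$, but they are H\"older continuous in $x$ (compare~\cite{IN}). We need this in the following form.

\begin{lemm}\label{l.holder}
There are $\rho,K>0$ and $\lambda\in(0,1)$, independent of small $\varepsilon$, such that for every $g$ that is $C^1$ close to $F$ and every $\lvert y\rvert\le4$,
\begin{equation}\label{e.holder}
 d(x_j,x_j')\le\rho\ \text{ for all }\lvert j\rvert\le n
 \quad\Longrightarrow\quad
 \lvert g_x(y)-g_{x'}(y)\rvert\le K\lambda^n.
\end{equation}
\end{lemm}

\begin{proof}
Represent the point $G^j(x,y)\in M$ as $(B^{m_j}x,y_j)$ with $y_j\in[-6,6)$. Orbits cross the level $6$ only upwards, so we can take $m_0=0$ and $m_{j+1}-m_j\in\{1,2\}$. Let $u_j$ and $u_j'$ be the $N$-coordinates of $h(B^{m_j}x,y_j)$ and $h(B^{m_j}x',y_j)$. For $\lvert j\rvert\le n/2$ they are $2\rho$-close. Put $v_j=\exp_{u_j}^{-1}(u_j')$.

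The point $g(u_j',y_j)$ lies on the center leaf of $(u'_{j+1},y_{j+1})$, and their heights differ by $O(\lvert v_j\rvert)$. Center leaves are almost vertical, and the $N$-component of $g$ is $C^1$ close to $B$. Therefore $v_{j+1}$ equals $DB^{m_{j+1}-m_j}v_j$ up to an error that is an arbitrarily small fraction of $\lvert v_j\rvert$, provided that $\rho$ is small and $g$ is close to $F$.

By invariance of cones, if the unstable component of $v_0$ is the larger one, then $\lvert v_j\rvert$ grows at a uniform exponential rate for $0\le j\le n/2$. Otherwise the same holds backwards. In both cases $\lvert v_0\rvert$ is exponentially small in $n$. Finally, $g_x(y)$ and $g_{x'}(y)$ are the heights of $g(u_0,y)$ and $g(u_0',y)$.
\end{proof}

Call a skew-product homeomorphism $G(x,y)=(Bx,g_x(y))$ of $M$ \emph{$\delta$-admissible} if it satisfies~\eqref{e.holder} and $\lVert g_x-f_x\rVert_{C^1}\le\delta$ for all $x$. We denote by $G+t$ the skew-product with fiber maps $g_x+t$. It is $(\delta+\lvert t\rvert)$-admissible.

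Put $\sigma\eqdef\sqrt\lambda$ and fix $L\in(1,2)$ with $L\sigma<1$. We take $\varepsilon$, and then $\delta$, so small that every $\delta$-admissible map satisfies
\begin{equation}\label{e.basic}
 L^{-1}\le g_x'\le L,\qquad\lvert g_x(y)-y\rvert\le\tfrac1{100},\qquad g_x(y)>y\ \text{ for }3\le\lvert y\rvert\le6.
\end{equation}

\subsection{The connection from $P$ to $Q$}

Let $G$ be $\delta$-admissible. Let $p_j$ and $q_j$ be the heights of $G^j(P)$ and $G^j(Q)$, and put $z_j=B^jz$. Define
\[
 y^u_j\eqdef\lim_{n\to\infty}g^n_{z_{j-n}}(p_{j-n}),\qquad
 y^s_j\eqdef\lim_{n\to\infty}(g^n_{z_j})^{-1}(q_{j+n}),
\]
and
\[
 \gap(G)\eqdef y^s_0-y^u_0.
\]

\begin{lemm}\label{l.gap}
These limits exist and depend continuously on $G$ in the uniform topology. The sequence $(z_j,y^u_j)$ is an orbit that is backward asymptotic to $P$, and $(z_j,y_j^s)$ is an orbit that is forward asymptotic to $Q$. Both $\sup_{j\le0}\lvert y^u_j\rvert$ and $\sup_{j\ge0}\lvert y^s_j\rvert$ tend to $0$ with $\delta$. Finally, $\gap(F)=0$, and $\gap(F+t)<0$ for small $t>0$.
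\end{lemm}

\begin{proof}
For $i<0$ put $e_i=\lvert g_{z_i}(p_i)-p_{i+1}\rvert$. By~\eqref{e.holder} we have $e_i\le K'\lambda^{\lvert i\rvert}$ with a uniform constant $K'$. By~\eqref{e.zero} we have $\sup_ie_i\to0$ as $\delta\to0$. For $j\le0$, consecutive terms of the sequence defining $y_j^u$ differ by at most $L^ne_{j-n-1}$. Since $L\lambda<1$, all assertions about $y^u$ follow. Those about $y^s$ are symmetric.

For $F$ all these heights are zero. For $F+t$, the fiber maps over $\Gamma$ send $0$ to $t$. As $P$ is attracting and $Q$ is repelling in the fibers, we get $p_j>0>q_j$. Hence $y^u_0\ge t$ and $y_0^s\le0$.
\end{proof}

We also need to measure the gap in the smooth coordinates. Take a small ball $V$ around $(z,0)$ whose closure contains no other point of $\Gamma\times\{0\}$. Take much smaller disks $D^u\subset W^u(P)$ and $D^s\subset W^s(Q)$ centered at $(z,0)$, and let $D^u_g$ and $D^s_g$ be their continuations. For $g$ that is $C^1$ close to $F$, the sets $g^{-n}(D^u_g)$ and $g^n(D^s_g)$ miss $V$ for all $n\ge1$. The two disks are graphs over disks in $N$ that meet transversely at a single point. Above that point, put
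\[
 \Delta(g)\eqdef(\text{height of }D^s_g)-(\text{height of }D^u_g).
\]
This is a continuous function of $g$, and $\Delta(F)=0$. Let $\Phi_t$ be the flow of a smooth vector field that is supported in $V$ and equals $\partial_y$ near $D^u\cup D^s$.

\begin{lemm}\label{l.delta}
For $g$ that is $C^1$ close to $F$ and for small $t$, we have $\Delta(\Phi_t\circ g)=\Delta(g)-t$. Moreover, $\Delta(g)$ and $\gap(G)$ have the same sign or are both zero.
\end{lemm}

\begin{proof}
For $\Phi_t\circ g$, the disk $D^s_g$ still lies in $W^s(Q)$, and the disk $\Phi_t(D^u_g)$ lies in $W^u(P)$. This gives the first assertion.

By Lemma~\ref{l.gap}, the backward orbit of $h(z,y_0^u)$ stays close to that of $(z,0)$ and is asymptotic to $P$. So this point lies in $D_g^u$. In the same way, $h(z,y_0^s)\in D^s_g$. These two points are joined by an almost vertical center segment. Hence their projections to $N$ are at distance $o(1)\lvert\gap(G)\rvert$, as $g\to F$. By transversality, both projections are within $o(1)\lvert\gap(G)\rvert$ of the point where the projected disks meet. Thus $\Delta(g)=(1+o(1))\gap(G)$.
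\end{proof}

When $\Delta<0$, the unstable manifold of $P$ passes above the stable manifold of $Q$. This has the following global effect, which is proved in Section~\ref{s.6}.

\begin{prop}\label{p.mixing}
If $g$ is $C^1$ close enough to $F$ and $\Delta(g)<0$, then $g$ is topologically mixing.
\end{prop}

\section{Fiber dynamics. Barriers and exponents}\label{s.4}

By~\eqref{e.zero}, no orbit of $F$ crosses the level $0$ upwards. This barrier is not strict over $\Gamma$, and a perturbation destroys it. We now show that it can be rebuilt over every orbit of $B$, under the single condition $\gap(G)\ge0$.

\begin{prop}\label{p.barrier}
For every small $s>0$ there is $\delta>0$ with the following property. Let $G$ be $\delta$-admissible with $\gap(G)\ge0$. Then there is $t\ge0$, which is positive if $\gap(G)>0$, such that for every $x\in N$ there is a sequence $(b_j)_{j\in\ZZ}$ in $[-2s,2s]$ with
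\begin{equation}\label{e.barrier}
 g_{x_j}(b_j)\le b_{j+1}-t\quad\text{ for all }j\in\ZZ.
\end{equation}
If $x\notin\Gamma$, then the inequality is strict for some $j$.
\end{prop}

\begin{proof}
Since $\Gamma$ is locally maximal, the shadowing lemma provides an open neighborhood $U$ of $\Gamma$ with two properties. Every orbit segment in $U$, finite or not, is $\rho$-shadowed by an orbit of $\Gamma$. Every full orbit in $U$ lies in $\Gamma$. By~\eqref{e.zero} and compactness, there is $c_0>0$ such that
\begin{equation}\label{e.outside}
 f_x(0)\le-c_0\quad\text{ whenever $x\notin U$ or $Bx\notin U$.}
\end{equation}
Let $s<c_0/8$.

\smallskip\noindent\emph{The case $\gap(G)=0$.} The numbers $p_j$, $q_j$, and $y^u_j=y^s_j$ define a function $\gamma\colon\Gamma\to\RR$ whose graph is invariant. By Lemma~\ref{l.gap}, the number
\[
 \delta'\eqdef2\delta+4\sup\lvert\gamma\rvert
\]
tends to $0$ with $\delta$. We may assume that $\delta'\le s$.

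Fix $x\in N$. If $x_j\notin U$, put $b_j=0$. The other indices form maximal intervals $n<j<m$, where $-\infty\le n<m\le\infty$. For each of them choose an orbit $(x_j')$ in $\Gamma$ that $\rho$-shadows $(x_j)$ on this interval. With $\gamma_j=\gamma(x_j')$ and $\sigma^\infty=0$, put
\[
 b_j\eqdef\gamma_j+s\,\omega_j,\qquad\omega_j\eqdef\sigma^{m-j}-\sigma^{j-n}.
\]
Then $\lvert b_j\rvert\le2s$ for all $j$.

Suppose first that $x_j\notin U$ or $x_{j+1}\notin U$. By~\eqref{e.outside},
\[
 g_{x_j}(b_j)\le-c_0+\delta+4s<-2s\le b_{j+1}.
\]
Such an index exists whenever $x\notin\Gamma$.

Suppose now that $j$ and $j+1$ lie in the same interval $(n,m)$. Since $\gamma_{j+1}=g_{x_j'}(\gamma_j)$, the mean value theorem gives $\kappa\in[L^{-1},L]$ with
\begin{equation}\label{e.defect}
 g_{x_j}(b_j)-b_{j+1}=s\,(\kappa\omega_j-\omega_{j+1})+\big(g_{x_j}(\gamma_j)-g_{x'_j}(\gamma_j)\big).
\end{equation}
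Put $\tau=\min\{m-j,j-n\}$ and $c_1=\min\{\sigma^{-1}-L,\,L^{-1}-\sigma\}>0$. Then
\[
 \kappa\omega_j-\omega_{j+1}=-(\sigma^{-1}-\kappa)\,\sigma^{m-j}-(\kappa-\sigma)\,\sigma^{j-n}\le-c_1\sigma^\tau.
\]
The last term of~\eqref{e.defect} has two upper bounds. It is at most $K\lambda^{\tau-1}$ by~\eqref{e.holder}. It is at most $\delta'$ because $f_{x_j}(0)\le0=f_{x_j'}(0)$. So it is at most their geometric mean $(K\delta'/\lambda)^{1/2}\sigma^\tau$. Therefore~\eqref{e.defect} is nonpositive as soon as $(K\delta'/\lambda)^{1/2}\le c_1s$. This proves the assertion, with $t=0$, for all $\delta$ up to some $\delta_1>0$.

\smallskip\noindent\emph{The case $\gap(G)>0$.} By Lemma~\ref{l.gap}, we can fix $t_0\in(0,\delta_1/2)$ with $\gap(F+t_0)<0$. We can then choose $\delta<\delta_1/2$ such that $\gap(G+t_0)<0$ for every $\delta$-admissible $G$. By continuity, $\gap(G+t)=0$ for some $t\in(0,t_0)$. The first case, applied to $G+t$, gives~\eqref{e.barrier}.
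\end{proof}

In the rest of this section $G$ and $t$ are as in Proposition~\ref{p.barrier}, with $s<1/2$. Let $\Lambda$ be the set of points whose full orbit stays in $N\times[-3,3]$.

\begin{coro}\label{c.graphs}
The nonwandering set of $G$ is contained in $\Lambda$. In particular, $G$ is not transitive. Moreover,
\[
 \Lambda=\{(x,y)\colon a(x)\le y\le r(x)\},
\]
where $a$ and $r$ are Borel functions with invariant graphs. They satisfy $r-a\ge t$ everywhere, and $r>a$ outside the orbit of $z$.
\end{coro}

\begin{proof}
Let $Y=M\setminus(N\times[-3,3])$. By~\eqref{e.basic}, an orbit leaves $Y$ in bounded time, and does so at a height in $[-3,-2]$. It is then below the barrier. From that time on it stays between $-3$ and the barrier, so it never returns to $Y$. Hence the points of the open set $Y$ are wandering. As the nonwandering set is invariant, it lies in $\Lambda$.

By~\eqref{e.basic}, the first of the sequences
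\[
 g^n_{x_{-n}}(-3)\qquad\text{and}\qquad(g^n_x)^{-1}(3)
\]
increases and the second decreases. By~\eqref{e.barrier}, the first is at most $b_0$ and the second is at least $b_0$. Their limits $a(x)$ and $r(x)$ are therefore the lowest and the highest point of $\Lambda$ above $x$. Further,
\begin{equation}\label{e.order}
 a(x_{j+1})\le g_{x_j}(b_j)\le b_{j+1}-t\le r(x_{j+1})-t.
\end{equation}
If $x\notin\Gamma$, one of these inequalities is strict for some $j$, and so $a(x)<r(x)$. Above $\theta_P$ there are two periodic points, near the heights $0$ and $3/2$. Above $\theta_Q$ there are two, near $-3/2$ and $0$. So $a<r$ on these orbits as well.
\end{proof}

We say that $G$ is \emph{convex} if its fiber maps are $C^2$ and $g_x''\ge\varepsilon$ on $[-3,3]$ for all $x$. By~\eqref{e.drift}, this holds when $g$ is $C^2$ close to $F$. Put $c=\varepsilon/8$.

\begin{lemm}\label{l.convex}
Let $G$ be convex. Let $(x_j,y_j)$ and $(x_j,y_j')$ be orbits in $\Lambda$ with $d_j\eqdef y_j'-y_j>0$. Then
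\[
 (g^n_{x})'(y_0)\le\frac{d_n}{d_0}\exp\Big(-c\sum_{j=0}^{n-1}d_j\Big),\qquad
 (g^n_{x})'(y'_0)\ge\frac{d_n}{d_0}\exp\Big(c\sum_{j=0}^{n-1}d_j\Big).
\]
\end{lemm}

\begin{proof}
Taylor's formula and the bound $d_{j+1}/d_j\le2$ give
\[
 g_{x_j}'(y_j)\le\frac{d_{j+1}}{d_j}-\frac{\varepsilon d_j}2\le\frac{d_{j+1}}{d_j}\,e^{-cd_j},\qquad
 g_{x_j}'(y_j')\ge\frac{d_{j+1}}{d_j}+\frac{\varepsilon d_j}2\ge\frac{d_{j+1}}{d_j}\,e^{cd_j}.
\]
Now multiply over $j$.
\end{proof}

\begin{prop}\label{p.measures}
Let $G$ be convex. Then every ergodic measure $\mu$ of $G$ is carried either by the graph of $a$, in which case $\chi_c(\mu)<0$, or by the graph of $r$, in which case $\chi_c(\mu)>0$. In particular, each ergodic measure of $B$ has exactly two ergodic lifts.
\end{prop}

\begin{proof}
The measure $\mu$ is carried by $\Lambda$. The subsets $\{y<r(x)\}$ and $\{y>a(x)\}$ of $\Lambda$ are invariant, so each has measure $0$ or $1$.

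If the first has full measure, apply Lemma~\ref{l.convex} to $y<r(x)$. Since $d_n\le6$, Birkhoff's theorem gives
\[
 \chi_c(\mu)\le-c\int(r(x)-y)\,d\mu<0.
\]
If the second has full measure, apply the lemma to $a(x)<y$. By Poincar\'e recurrence, $\limsup d_n>0$ almost everywhere. Hence
\[
 \chi_c(\mu)\ge c\int(y-a(x))\,d\mu>0.
\]
So the two sets cannot both have full measure. They cannot both be null either. Indeed, $a<r$ outside the orbit of $z$, and this infinite orbit is null for every invariant probability measure of $B$.
\end{proof}

\begin{prop}\label{p.axioma}
Let $g$ be $C^2$ close to $F$ with $\Delta(g)>0$. Then $g$ satisfies Axiom~A and strong transversality. Its nonwandering set consists of an attractor and a repeller, each topologically conjugate to $B$.
\end{prop}

\begin{proof}
Here $r-a\ge t>0$, so Lemma~\ref{l.convex} gives
\begin{equation}\label{e.uniform}
 (g^n_x)'(a(x))\le\frac6t\,e^{-ctn},\qquad(g^n_x)'(r(x))\ge\frac t6\,e^{ctn}.
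\end{equation}
A composition of increasing convex maps is convex. Therefore
\[
 a(x)-g^n_{x_{-n}}(-3)\le\frac{36}t\,e^{-ctn},\qquad(g^n_x)^{-1}(3)-r(x)\le\frac{36}t\,e^{-ctn}.
\]
Thus $a$ and $r$ are uniform limits of continuous functions. Let $\cA$ and $\cR$ be the images of their graphs under $h$. These sets are compact, and $g$ is conjugate to $B$ on each of them. By~\eqref{e.uniform}, $\cA$ is a hyperbolic attractor and $\cR$ is a hyperbolic repeller.

On the open invariant set $\{a(x)<y<r(x)\}$, the continuous function $(y-a)/(r-a)$ strictly decreases along orbits, by strict convexity. So this set consists of wandering points. By Corollary~\ref{c.graphs}, the nonwandering set of $g$ is $\cA\cup\cR$, and periodic points are dense in it.

No orbit goes from the attractor $\cA$ to $\cR$. Unstable manifolds of points of $\cR$ are tangent to $E^c\oplus E^{uu}$, and stable manifolds of points of $\cA$ are tangent to $E^{ss}\oplus E^c$. So every intersection of a stable and an unstable manifold is transverse.
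\end{proof}

\section{The boundary of robust transitivity}\label{s.5}

We can now state the main results. Recall that $F_0$ is either $B\times\mathrm{id}$ or the time-one map of the suspension of $B$, and that $F_\varepsilon\to F_0$ in the $C^\infty$ topology.

\begin{theo}[An open piece of the boundary]\label{t.one}
For every small $\varepsilon>0$, the map $F=F_\varepsilon$ has an open neighborhood $\cU\subset\Diff^1(M)$ on which the continuous function $\Delta$ has the following properties.
\begin{enumerate}
\item If $\Delta(g)<0$, then $g$ is topologically mixing. If $\Delta(g)\ge0$, then $g$ is not transitive.
\item The set $\cW\eqdef\Delta^{-1}(0)$ is a topological hypersurface through $F$, and $\cW=\partial\RT\cap\cU$.
\item There is $\chi>0$ such that every $g\in\cW$ has measures of maximal entropy, and every ergodic one satisfies $\lvert\chi_c(\mu)\rvert\ge\chi$.
\end{enumerate}
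\end{theo}

\begin{theo}[Absence of zero exponents]\label{t.two}
There is a $C^2$ neighborhood $\cV\subset\cU$ of $F$ such that the following holds for $g\in\cV$.
\begin{enumerate}
\item If $\Delta(g)>0$, then $g$ is structurally stable, and its nonwandering set consists of one hyperbolic attractor and one hyperbolic repeller.
\item If $\Delta(g)=0$, then every ergodic measure of $g$ is hyperbolic. There are exactly two ergodic measures of maximal entropy, and their central exponents have opposite signs.
\end{enumerate}
\end{theo}

Convexity is not available in a $C^1$ neighborhood. For Theorem~\ref{t.one} we use the following lemma instead.

\begin{lemm}\label{l.mme}
If $g$ is $C^1$ close to $F$ and $\Delta(g)\ge0$, then the measures of maximal entropy of $G$ are exactly the invariant measures on $\Lambda$ that project to $\nu$. The central exponents of the ergodic ones are bounded away from zero, uniformly in $g$.
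\end{lemm}

\begin{proof}
Every invariant measure is carried by $\Lambda$. The fibers of $\Lambda\to N$ are intervals of bounded length that are mapped homeomorphically, so they have zero topological entropy. By the relative variational principle~\cite{LW}, an invariant measure has the same entropy as its projection. Since $\nu$ lifts to the graph of $a$, the first assertion follows.

By Proposition~\ref{p.measures}, the map $F$ has exactly two ergodic lifts $\mu^-$ and $\mu^+$ of $\nu$, with $\chi_c(\mu^-)<0<\chi_c(\mu^+)$. By~\eqref{e.zero}, the sequence $b_j=0$ is a barrier for $F$, and $a(x)<0<r(x)$ for $x\notin\Gamma$. Since $\nu(\Gamma)=0$, the measure $\mu^-$ is the only invariant lift of $\nu$ on $N\times[-3,0]$, and $\mu^+$ is the only one on $N\times[0,3]$.

Now let $g_k\to F$ in $C^1$ with $\Delta(g_k)\ge0$, and let $\mu_k$ be an ergodic measure of maximal entropy of the corresponding skew-product. Proposition~\ref{p.barrier} applies with constants $s_k\to0$. An orbit in $\Lambda$ that is once below its barrier stays below it. Hence $\mu_k$ is supported in $N\times[-3,2s_k]$ or in $N\times[-2s_k,3]$. So every accumulation point of $(\mu_k)$ is $\mu^-$ or $\mu^+$. The derivatives of the fiber maps converge uniformly, and therefore $\chi_c(\mu_k)$ can accumulate only at $\chi_c(\mu^\pm)$.
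\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.one}]
Item (1) follows from Proposition~\ref{p.mixing}, Lemma~\ref{l.delta}, and Corollary~\ref{c.graphs}. Since $\Delta$ is continuous, it implies that $\RT\cap\cU=\{\Delta<0\}$. By Lemma~\ref{l.delta}, every $g\in\cW$ is the limit, as $t\to0^+$, of the maps $\Phi_t\circ g\in\RT$. Hence $\partial\RT\cap\cU=\cW$. The same lemma shows that, near any point of $\cW$, the map $g\mapsto(\Phi_{\Delta(g)}\circ g,\Delta(g))$ is a homeomorphism onto an open subset of $\cW\times\RR$. This proves (2). Item (3) is Lemma~\ref{l.mme}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.two}]
Choose $\cV$ so that $G$ is convex for all $g\in\cV$. A $C^2$ diffeomorphism satisfying Axiom~A and strong transversality is structurally stable~\cite{R}, so (1) follows from Proposition~\ref{p.axioma}. Item (2) follows from Proposition~\ref{p.measures} and Lemma~\ref{l.mme}.
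\end{proof}

\begin{rema}
Near $t=0$, the smooth arc $t\mapsto\Phi_t\circ F$ consists of structurally stable maps for $t<0$ and of robustly mixing maps for $t>0$. In particular, $F$ lies in the boundary of the robustly transitive maps in every $C^k$ topology, $1\le k\le\infty$.

Being limits of transitive maps, the elements of $\cW$ are chain transitive on all of $M$. Thus $\cW\cap\cV$ is a hypersurface of chain transitive diffeomorphisms that have saddles of different indices and no nonhyperbolic ergodic measure.
\end{rema}

\section{Mixing beyond the connection}\label{s.6}

It remains to prove Proposition~\ref{p.mixing}. We will show that $W^s(Q_0)$ is dense, and then use time reversal. Denote by $W^{uu}_\rho(w)$ the closed disk of radius $\rho$ around $w$ in its strong unstable leaf. Consider the bands
\[
 J_0\eqdef N\times[0.88,0.92]\ \subset\ J\eqdef N\times[0.85,0.95].
\]
Let $\cS$ be the set of points whose forward orbit under $g$ eventually stays in $J$.

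In the first two steps we argue for $F$, and $o(1)$ refers to $\varepsilon\to0$. The strong leaves of $F$ are graphs over the corresponding leaves of $B$, and in $N\times[-4,4]$ they have slope $o(1)$. The conclusions pass to every $g$ that is $C^1$ close to $F$, because compact pieces of the strong and center leaves vary continuously with the point and the map.

\begin{step}\label{s.blender}
For every $w\in J_0$, the disk $W^{uu}_\rho(w)$ meets $\cS$.
\end{step}

\begin{proof}
Since $B$ is mixing, there is $k_0$ such that $B^{k_0}(W^u_{\rho/2}(x))$ meets both $W^s_\rho(\theta_P)$ and $W^s_\rho(\theta_Q)$ for every $x\in N$. Let $w=(x,y)\in J_0$. Put $\theta=\theta_Q$ if $y\le0.9$, and $\theta=\theta_P$ otherwise. Choose $w'\in W^{uu}_{3\rho/4}(w)$ such that $F^{k_0}(w')$ lies above $W^s_\rho(\theta)$. The height of $w'$ is $y+o(1)$.

Let $\ell=\lfloor1/(200\varepsilon)\rfloor$. At heights in $[0.8,1]$ we have $\lvert X\rvert\le5/2$. There we also have $X\ge1$ above the orbit of $\theta_Q$, and $X\le-1/2$ above the orbit of $\theta_P$. So, during the first $\ell$ iterates of $w'$, the height differs from $y$ by at most $1/80+o(1)$. At the end it has increased by at least $1/200-o(1)$ if $\theta=\theta_Q$, and decreased by at least $1/400-o(1)$ if $\theta=\theta_P$. Hence $w_1=F^\ell(w')$ lies in the interior of $J_0$. For small $\varepsilon$ we also have
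\[
 F^{-\ell}\big(W^{uu}_\rho(w_1)\big)\subset W^{uu}_{7\rho/8}(w),\qquad
 F^{-j}\big(W^{uu}_\rho(w_1)\big)\subset\operatorname{int}J\quad\text{for }0\le j\le\ell.
\]
All margins are uniform in $w$. Thus, for $g$ close to $F$, the same holds with $\rho$ in place of $7\rho/8$. Repeating the construction from $w_1$, and so on, we obtain nested disks in $W^{uu}_\rho(w)$. The forward orbit of their common point stays in $J$.
\end{proof}

\begin{step}\label{s.expand}
The set $\cS$ is contained in the closure of $W^s(Q_0)$.
\end{step}

\begin{proof}
Choose $\rho_1$, depending only on $B$ and $\theta_0$, such that $W^u_{\rho_1/2}(x)$ meets $W^s_{\rho_1/2}(\theta_0)$ for all $x\in N$. For $w\in J$, let $I(w)$ be the center segment that goes from $w$ up to the height $1.05$, and put
\[
 D(w)\eqdef\bigcup_{v\in I(w)}W^{uu}_{\rho_1}(v).
\]
For $F$, the disk $W^s_{\rho_1}(Q_0)$ crosses $D(w)$ transversely at a height $1+o(1)$, uniformly far from the boundaries of both disks. Such a crossing persists under $C^0$ small changes of the disks. So $D(w)$ meets $W^s(Q_0)$ for all $w\in J$ and all $g$ close to $F$.

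At heights in $[0.8,1.2]$ we have $\partial_yX\ge0.1$. Hence we may assume that $g_x'\ge e^{\varepsilon/20}$ there. Let $w\in\cS$, say $g^n(w)\in J$ for all $n\ge n_0$. The segment $I(g^n(w))$ has vertical length at most $0.2$. By induction, its first $n-n_0$ preimages stay at heights in $[0.85,1.15]$, and their vertical lengths shrink by the factor $e^{-\varepsilon/20}$ at each step. Strong unstable disks also shrink backwards. So $g^{-n}(D(g^n(w)))$ converges to $\{w\}$. When $n$ is a multiple of the period of $Q_0$, this set meets $W^s(Q_0)$.
\end{proof}

\begin{step}\label{s.basin}
The stable manifold of the orbit of $P$ is dense in $M$.
\end{step}

\begin{proof}
We argue with $G$. The vertical leaves above the orbit of $\theta_P$ form a finite union of circles in $M$. On it, $G$ is a $C^1$ small perturbation of a Morse--Smale map. Its chain recurrent set there consists of the orbit of $P$ and the orbit of a saddle $P'$, near the height $3/2$, with expanding center.

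If $x\in W^s(\theta_P)$, then the $\omega$-limit set of $(x,y)$ lies in these circles. It is internally chain transitive, so it is one of the two periodic orbits. For $g$, the stable manifold of the orbit of $P'$ is a finite union of strong stable leaves. It therefore meets each center leaf in a countable set. Hence, for all but countably many $y$, the point $(x,y)$ is asymptotic to the orbit of $P$. As $W^s(\theta_P)$ is dense in $N$, the assertion follows.
\end{proof}

Only the next step uses the sign of $\Delta$.

\begin{step}\label{s.leak}
If $\Delta(g)<0$, then the unstable manifold of the orbit of $P$ meets the interior of $J_0$.
\end{step}

\begin{proof}
By Lemma~\ref{l.delta} we have $y_j^u>y^s_j$ for all $j$. Suppose that $y^u_j\le0.89$ for all $j\ge0$. Then the $\omega$-limit set of $(z,y_0^u)$ lies above the orbit of $\theta_Q$, between the orbit of $Q$ and the height $0.89$. The orbit of $Q$ is the only invariant set in this region. So $y_j^u-y^s_j\to0$, which is impossible because $g_x'>1$ near the orbit of $Q$. Hence the heights $y_j^u$, which start near $0$, eventually exceed $0.89$. By~\eqref{e.basic}, the first one that does so lies in $(0.89,0.9]$.
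\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.mixing}]
Suppose that the open invariant set $O=M\setminus\overline{\cS}$ is not empty. By Step~\ref{s.basin}, it contains a small strong unstable disk centered on the stable manifold of the orbit of $P$. The forward images of this disk contain arbitrarily large strong unstable disks centered arbitrarily close to each point of that orbit. Recall that $W^u(P)=W^{uu}(P)$. By Step~\ref{s.leak} and the continuity of the strong unstable foliation, $O$ contains a disk $W^{uu}_\rho(w)$ with $w\in J_0$. This contradicts Step~\ref{s.blender}. So $\cS$ is dense, and by Step~\ref{s.expand} so is $W^s(Q_0)$.

The time reversal of Remark~\ref{r.reverse} exchanges $D^u_g$ and $D^s_g$ and changes the sign of the height. So it leaves $\Delta$ unchanged. Applying the above to $g^{-1}$, we find that $W^u(P_0)$ is dense.

By (X2), the open center segment between $P_0$ and $Q_0$ lies in $W^u(Q_0)\cap W^s(P_0)$. This intersection is transverse, since the two manifolds are tangent to $E^c\oplus E^{uu}$ and $E^{ss}\oplus E^c$. Let $k$ be the period of $\theta_0$, and let $O_1$ and $O_2$ be nonempty open sets. Then $O_1$ meets $W^s(Q_0)$ and $O_2$ meets $W^u(P_0)$. By the inclination lemma, $g^{kn}(O_1)$ meets $g^{-km}(O_2)$ for all large $n$ and $m$. Hence $g^k$ is topologically mixing, and so is $g$.
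\end{proof}

\end{document}
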